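\documentclass[prb,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\MSE}{\mathrm{MSE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Provable unsupervised learning of phase transitions via masked anomaly detection with autoencoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an autoencoder whose mean square error provably detects phase transitions in nearest-neighbor spin models on the square lattice. The network predicts one row of a raw configuration from a distant row. Its error defines an indicator that either exceeds an explicit threshold at every system size or decays exponentially. Points with a nonsmooth free energy or with algebraic correlations are therefore never missed. For the Potts model we prove that the flagged temperatures shrink to the critical one, and that the error determines the order of the transition for every $q$, including $q=5$. For the XY model we prove that they shrink to the Berezinskii-Kosterlitz-Thouless phase, and we find the rate. The guarantees apply to any architecture trained to a fixed accuracy, with a number of test configurations independent of the system size. In contrast, we show that the peak in the standard deviation of the usual reconstruction error can converge to a wrong temperature.
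\end{abstract}

\maketitle

\section{INTRODUCTION}

A phase diagram is normally drawn by following an order parameter. This requires knowing what orders, and it is of little help at a Berezinskii-Kosterlitz-Thouless (BKT) transition, where nothing does. Machine learning offers a way to read the diagram directly from sampled configurations~\cite{Carrasquilla}. Unsupervised schemes are especially attractive because they need no phase labels~\cite{Wang,Confusion,Wetzel}.

One such scheme is anomaly detection, which monitors the mean square error (MSE) of an autoencoder~\cite{Kottmann}. Ng and Yang~\cite{NgYang} trained one autoencoder on all phases and used the standard deviation $\Delta_\MSE$ of its error. They found peaks near first-order, second-order and BKT transitions, and proposed that this behavior does not depend on the architecture. Their evidence is numerical. Their BKT temperatures rely on an assumed extrapolation law, and their test for the order of a transition fails for the five-state Potts model.

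Later autoencoder, BKT and two-sample methods are also supported by numerical tests~\cite{Abuali,Mochizuki,Narita,Bakker}. Guarantees exist for supervised classification of phases~\cite{Huang}. Arnold \emph{et al.}~\cite{Arnold} proved that several popular indicators are bounded by the square root of the Fisher information, which explains why they tend to follow the specific heat and miss the BKT point. We know of no unsupervised indicator that has been proved to locate all three types of transition.

In this work we give one. We change the reconstruction task so that the MSE becomes an exact function of the transfer-matrix spectrum. A single inequality then turns a measurement at one size into a statement about the infinite system (Theorem~\ref{thm:main}). A second criterion, which uses no symmetry, separates phase coexistence from criticality by the number of latent neurons required (Theorem~\ref{thm:rank}). We identify the output exactly for all Potts models (Theorem~\ref{thm:potts}) and for the XY model (Theorem~\ref{thm:xy}).

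Several ingredients have precedents. Optimal compression was related to the transfer matrix in Refs.~\cite{KochJanusz,Gordon}, and Schmidt decompositions of square roots of Boltzmann weights appear in Ref.~\cite{Stephan}. Ratios of periodic and twisted partition functions are established numerical probes~\cite{GuWen,Akiyama}. Most importantly, the idea of exchanging the two directions of a torus so that an error is squared at each doubling is the purity bootstrap of OpenAI's proof of the Haldane gap~\cite{Haldane}, developed further in Refs.~\cite{Tasaki,Grover,Lu}. For a trivial symmetry group, our doubling inequality is a version of that bootstrap. Grover~\cite{Grover} also treats nearly degenerate ground states, and our spectral estimates may overlap with his. We prove all the estimates that we use. Our contribution is the learning scheme and the proof that it detects, locates and classifies transitions.

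Section~\ref{sec:method} describes the method and its general guarantees. Sections~\ref{sec:potts}, \ref{sec:clock} and \ref{sec:xy} treat the Potts, clock and generalized XY models. Section~\ref{sec:end} summarizes the results and their limits.

\section{masked anomaly detection method}\label{sec:method}

We consider spins in a compact space with Boltzmann weight $\prod_{\langle i,j\rangle}W(s_i,s_j)$. The bond weight $W$ is positive, continuous and symmetric, and it depends smoothly on a parameter $t$ such as the temperature $T=1/\beta$. Let $G$ be a finite group of on-site symmetries, with $\kappa=|G|$ elements. The learner is given configurations and $G$, which may be trivial. It is not given $W$, an order parameter, or the pattern of symmetry breaking.

Let $Z(a,b)$ be the partition function of a torus made of $b$ rings of $a$ sites. All side lengths are even. The ring-to-ring transfer matrix $V_a$ is symmetric. We order its eigenvalues $\lambda_j(a)$, $j\ge0$, by decreasing modulus, so that
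\begin{equation}\label{eq:Z}
Z(a,b)=\sum_j|\lambda_j(a)|^b=Z(b,a).
\end{equation}
Write $f=\lim(ab)^{-1}\ln Z(a,b)$ for the reduced free energy. Equation~\eqref{eq:Z} gives $Z(2a,b)\le Z(a,b)^2$, hence $\lambda_0(2a)\le\lambda_0(a)^2$. By iteration,
\begin{equation}\label{eq:lower}
\lambda_0(a)\ge e^{fa}.
\end{equation}
Let $U_g$ apply $g\in G$ to every spin of a ring, and put
\begin{equation}
Y(a,b)=\frac1\kappa\sum_{g\in G}\tr(U_gV_a^b).
\end{equation}

\emph{The autoencoder.} We mask the whole configuration except one ring $\sigma$. A network is trained with the cross-entropy loss to output a distribution for the opposite ring $\tau$, which is $b/2$ steps away. The parameter $t$ may be an additional input, so that one training covers the whole diagram. The optimal output is the conditional law $P(\tau|\sigma)$. Imperfect training is treated in Proposition~\ref{prop:data}.

The unit vector $\psi_\sigma=\sqrt{P(\cdot|\sigma)}$ is then passed through a bottleneck of $k$ neurons, with an arbitrary encoder $e$ and a linear decoder $d$. We record the reconstruction error and the mean overlap between symmetry-related outputs:
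\begin{equation}
\MSE_k(a,b)=\min_{e,d}\EE\|\psi_\sigma-d(e(\psi_\sigma))\|^2,\qquad
w(a,b)=\frac1\kappa\sum_g\EE\langle\psi_\sigma,\psi_{g\sigma}\rangle .
\end{equation}

\begin{proposition}\label{prop:exact}
$\MSE_k(a,b)=\sum_{j\ge k}|\lambda_j(a)|^b/Z(a,b)$ and $w(a,b)=Y(a,b)/Z(a,b)$.
\end{proposition}

\begin{proof}
The joint density of the two rings is $V^{b/2}(\sigma,\tau)^2/Z$, and that of $\sigma$ is $V^b(\sigma,\sigma)/Z$. Thus $\psi_\sigma(\tau)=V^{b/2}(\sigma,\tau)/\sqrt{V^b(\sigma,\sigma)}$, and $\EE[\psi_\sigma\psi_\sigma^{\mathsf T}]=V^b/Z$. The best $k$-dimensional subspace is spanned by the leading $k$ eigenvectors of this operator, which gives the first formula. The second follows by averaging $\langle\psi_\sigma,\psi_{g\sigma}\rangle=V^b(\sigma,g\sigma)/V^b(\sigma,\sigma)$.
\end{proof}

Our indicator uses configurations on one $2L\times L$ torus, masked in each of the two directions. With $p_L=1-\MSE_1(2L,L)$, it is
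\begin{equation}\label{eq:D}
D_L=1-\frac{p_L}{w(L,2L)}=1-\frac{\lambda_0(2L)^L}{Y(L,2L)} .
\end{equation}
For trivial $G$ it is simply the MSE of a one-neuron bottleneck.

\emph{Detection.} The main property of $D_L$ is a threshold that depends on neither the model nor the size.

\begin{theorem}\label{thm:main}
Let $D_*=1/(26\kappa^2)$. Always $0\le D_L<1$. Suppose that $D_L<D_*$ for one even $L$, and put $m=L^{-1}\ln(D_*/D_L)$. Then the following hold, with $L'=2^nL$ and $n\ge0$.

(a) $D_{2L}\le D_L^2/D_*$. Hence $D_{L'}\le D_*e^{-mL'}$.

(b) There is an integer $N\le\kappa$, independent of $n$, with $|1/p_{L'}-N|<0.05$. The leading $N$ eigenvalues of $V_{2L'}$ satisfy $|\lambda/\lambda_0|^{L'}\ge1-e^{-2mL'}$. All others satisfy $|\lambda/\lambda_0|\le e^{-m}$.

(c) The free energy is infinitely differentiable in a neighborhood of $t$.
\end{theorem}

\begin{proof}
We use two expansions of $Y$. Call an eigenvector of $V_a$ neutral if it is $G$-invariant. The leading eigenvector is positive and therefore neutral, so
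\begin{equation}\label{eq:Y1}
Y(a,b)=\sum_{j\ \rm neutral}|\lambda_j(a)|^b\ge\lambda_0(a)^b .
\end{equation}
Next, $\tr(U_gV_a^b)$ is the partition function with a seam of bonds $W(s,gs')$. Read in the other direction, it equals $\tr V_{b,g}^a$, where $V_{b,g}$ is the symmetric transfer matrix for rings of $b$ sites with one such bond. Its eigenvalues $\lambda_{g,j}(b)$ give
\begin{equation}\label{eq:Y2}
Y(a,b)=\frac1\kappa\sum_{g,j}|\lambda_{g,j}(b)|^a,\qquad|\lambda_{g,j}(b)|\le\lambda_0(b).
\end{equation}
The bound follows from $\tr V_{b,g}^a=\tr(U_gV_a^b)\le\tr V_a^b=\tr V_b^a$ on letting $a\to\infty$.

\emph{Step 1: width $2L$.} Multiply $W$ by a constant so that $\lambda_0(2L)=1$. Write $Y(L,2L)=1/(1-D_L)=1+\varepsilon$ and $\delta=\kappa\varepsilon$. Let $y$ run through the numbers $|\lambda_{g,j}(2L)|^L\in[0,1]$. By Eqs.~\eqref{eq:Y1} and \eqref{eq:Y2},
\begin{equation}\label{eq:moments}
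\sum y=\kappa+\delta,\qquad\sum y^2=\kappa Y(2L,2L)\ge\kappa .
\end{equation}
Thus $0\le\sum y(1-y)\le\delta$, which proves $D_L\ge0$.

Now assume $D_L<D_*$, so that $\delta\le1/(25\kappa)$. Call $y$ large if $y>1/2$ and small otherwise. Let $s=\sum_{\rm small}y$ and $s'=\sum_{\rm large}(1-y)$. Then $s+s'\le2\delta$. The number of large terms is $\kappa+\delta+s'-s$. It is an integer within $3\delta$ of $\kappa$, so it equals $\kappa$, and $s=\delta+s'$. Equation~\eqref{eq:moments} now gives
\begin{equation}\label{eq:split}
s'\le\sum_{\rm large}(1-y^2)\le\sum_{\rm small}y^2\le s^2 .
\end{equation}
Hence $s\le\delta+2\delta s$, that is, $s\le\delta/(1-2\delta)\le1.1\delta$. Using $1-y^4\le2(1-y^2)$ in Eq.~\eqref{eq:Y2}, we also obtain
\begin{equation}\label{eq:Y42}
1-2s^2\le Y(4L,2L)\le Y(2L,2L)\le1+s^2 .
\end{equation}
By Eq.~\eqref{eq:Y1}, the neutral numbers $|\lambda_j(2L)|^L$ with $j\ne0$ have squares that sum to at most $s^2$. They are therefore among the small $y$, and
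\begin{equation}\label{eq:Y24}
Y(2L,L)\le1+s,\qquad Y(2L,4L)\le1+s^4 .
\end{equation}

\emph{Step 2: width $4L$.} Let $u_j=|\lambda_j(4L)|^L$, with $j$ neutral. Equation~\eqref{eq:Y1} gives $\lambda_0(L)^{2L}\le1+\varepsilon$. By Eq.~\eqref{eq:Y2},
\[
\sum u_j=Y(4L,L)\le\lambda_0(L)^{2L}\,Y(2L,L)\le(1+\delta)(1+s)\le\frac1{1-2\delta}\le1+2.2\delta .
\]
Also $\sum u_j^2=Y(4L,2L)\ge1-2s^2$. It follows that
\[
u_0\ge\frac{\sum u_j^2}{\sum u_j}\ge(1-2s^2)(1-2\delta)\ge1-2.1\delta,
\]
and so $\sum_{j\ne0}u_j\le4.3\delta$. Therefore
\begin{equation}\label{eq:u0}
u_0^2\ge1-2s^2-(4.3\delta)^2\ge1-21\delta^2 .
\end{equation}
Since $1-D_{2L}=u_0^2/Y(2L,4L)$, we find
\[
D_{2L}\le21\delta^2+s^4\le22\delta^2=\frac{22\kappa^2D_L^2}{(1-D_L)^2}\le26\kappa^2D_L^2 .
\]
This proves (a).

\emph{Step 3: the spectrum.} Let $N$ count the large $y$ for which $g$ is the identity. The sum of all $y$ with this $g$ is $1/p_L$, which thus lies within $s<0.05$ of $N$. The sum of their fourth powers is $Z(4L,2L)$, which lies within $2s^2$ of $N$. We have $1-21\delta^2\le u_0^2\le1+s^2$ and $N\delta^2\le1/625$. Hence $1/p_{2L}=Z(4L,2L)/u_0^2$ lies within $0.1$ of $N$, and doubling does not change $N$. At size $L'$, part (a) gives $s\le e^{-mL'}$. Small terms are at most $s$ and large terms are at least $1-s^2$. This proves (b).

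\emph{Step 4: the free energy.} Put $F_L=(2L^2)^{-1}\ln Y(L,2L)$. Since $Z/\kappa\le Y\le Z$, we have $F_L\to f$. The difference $F_{2L}-F_L$ does not depend on the normalization of $W$, so Eq.~\eqref{eq:Y24} gives
\begin{equation}\label{eq:F}
|F_{2L}-F_L|\le\frac{\varepsilon}{2L^2}\le\frac{D_L}{L^2}.
\end{equation}
By continuity of $D_L$, part (a) holds with a common rate on a closed interval around $t$. There $h=F_{2L'}-F_{L'}$ is exponentially small in $L'$. Its $j$th derivative is $O(L'^{\,2j})$, being a combination of cumulants of sums of $O(L'^{\,2})$ bounded terms. The Landau-Kolmogorov inequality in the supremum norm,
\[
\|h^{(j)}\|\le C_j\big(\|h\|+\|h\|^{1/2}\|h^{(2j)}\|^{1/2}\big),
\]
shows that every derivative of $h$ is exponentially small. Thus $F_{L'}$ converges with all its derivatives.
\end{proof}

The integer $N$ counts the degenerate leading states, and the autoencoder reads it off as $1/(1-\MSE_1)$. By continuity of $p_L$, it is locally constant wherever the theorem applies.

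To describe what is flagged, let $L$ run through the powers of two and define
\[
\mathcal S=\{t:\ Y(L,2L)\,e^{-2fL^2}\not\to1\}.
\]
This set does not refer to any network. Its complement is where the symmetric sector has the finite-size behavior of a single massive phase.

\begin{corollary}\label{cor}
Fix $\theta\in(0,D_*]$ and a compact interval of parameters. In this interval, the flagged sets $\mathcal S_L=\{t:D_L(t)\ge\theta\}$ are compact, satisfy $\mathcal S_{2L}\subset\mathcal S_L$, and have intersection $\mathcal S$. In particular, each contains $\mathcal S$, and they eventually lie in any given neighborhood of it.
\end{corollary}

\begin{proof}
Compactness follows from continuity, and nesting from Theorem~\ref{thm:main}(a). If $t\notin\mathcal S$, Eqs.~\eqref{eq:lower} and \eqref{eq:D} give $D_L\to0$. If $t\notin\mathcal S_L$ for some $L$, summing Eq.~\eqref{eq:F} gives $L'^{\,2}|F_{L'}-f|\le2D_{L'}\to0$, so $t\notin\mathcal S$.
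\end{proof}

Call a point \emph{gapped} if there are $k$, $\ell$ and $m>0$ such that, for all large $n$, at most $k$ eigenvalues of $V_{2^n\ell}$ exceed $e^{-m}\lambda_0$ in modulus. On an infinite cylinder, the correlation of a bounded real ring observable with itself at even distance $r$ is $\sum_j\alpha_j|\lambda_j/\lambda_0|^r$, where $\alpha_j\ge0$ and $\sum\alpha_j$ is bounded. At a gapped point, its limit along a subsequence of widths is a sum of $k$ exponentials plus $O(e^{-mr})$. It therefore approaches a constant exponentially fast, which excludes algebraic decay.

All points outside $\mathcal S$ are gapped and have a smooth free energy. Transitions of any finite order and phases with algebraic correlations are thus flagged at every size.

\emph{Classification.} A first-order point lies in $\mathcal S$, although it may be gapped. A wider bottleneck recognizes this case, without any use of $G$.

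\begin{theorem}\label{thm:rank}
For each $k\ge1$ there are an integer $K_k$ and a constant $c_k>0$, depending only on $k$, with the following property. If
\[
M_k(\ell)=\max_{1\le a\le K_k}\MSE_k(a\ell,\ell)<c_k
\]
for one even $\ell$, then the point is gapped.
\end{theorem}

\begin{proof}
Put $X_j(a)=|\lambda_j(a\ell)|^\ell$ and $\zeta(a,b)=\sum_jX_j(a)^b=\zeta(b,a)$, for positive integers $a,b$. Normalize $W$ so that $X_0(1)=1$, and assume $\varepsilon=M_k(\ell)\le1/2$. Then $\zeta(1,1)\le2k$, so $1\le\zeta(a,1)=\zeta(1,a)\le2k$ for every $a$. With $K=K_k$, the tail $R(a)=\sum_{j\ge k}X_j(a)$ satisfies $R(a)\le2k\varepsilon$ for $a\le K$.

\emph{Step 1: extension to all widths.} Let $E(a)$ be the elementary symmetric function of degree $k+1$ in the $X_j(a)$. Then
\begin{equation}\label{eq:E}
\max\Big\{X_{k-1}(a)^kR(a),\ \frac{R(a)^{k+1}}{(k+1)!}\Big\}\le E(a)\le(2k)^kR(a).
\end{equation}
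The first bound keeps only the products containing $X_0,\dots,X_{k-1}$. The second holds because deleting at most $k$ terms leaves a sum of at least $R(a)$. The upper bound holds because every product contains an index $j\ge k$.

By Newton's identities, $E(a)$ is a fixed polynomial in $\zeta(a,1),\dots,\zeta(a,k+1)$. In it, replace $\zeta(a,b)=\zeta(b,a)$ by $\sum_{j<k}X_j(b)^a$. The result has the form $\tilde E(a)=\sum_i\gamma_iz_i^a$, with $0\le z_i\le(2k)^{k+1}$ and a number of terms depending only on $k$. Choose $K\ge k+1$ to be at least this number.

For each $a$ we have $|E(a)-\tilde E(a)|=O(\varepsilon)$. Hence $\tilde E(a)=O(\varepsilon)$ for $a\le K$. The sequence $\tilde E$ obeys the linear recurrence with characteristic polynomial $\prod_i(z-z_i)$, which is monic, has degree at most $K$, and has bounded coefficients. Consequently
\begin{equation}\label{eq:all}
E(a)\le C_{k,a}\,\varepsilon\quad\text{for every }a .
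\end{equation}

\emph{Step 2: rigidity.} Take any sequence of models and sizes with $\varepsilon\to0$. Equations~\eqref{eq:E} and \eqref{eq:all} give $R(a)\to0$ for each $a$. Along a subsequence the leading $k$ terms converge, and their limits obey
\[
\sum_{j<k}X_j(a)^b=\sum_{j<k}X_j(b)^a\quad\text{for all }a,b .
\]
We claim that every ordered nonnegative solution has $X_j(a)=X_j(1)^a$. If one list vanishes, all do. Otherwise
\[
\big|a^{-1}\ln X_0(a)-b^{-1}\ln X_0(b)\big|\le\frac{\ln k}{ab},
\]
and letting $b\to\infty$ gives $X_0(a)=z^a$ for a single $z$. Divide the identity by $z^{ab}$ and let $b\to\infty$ along a subsequence on which $X_j(b)/z^b\to\xi_j\in[0,1]$. The multiplicity of $z^a$ in the $a$th list is then $\sum_j\xi_j^a$. This is an integer for every $a$, so each $\xi_j$ is $0$ or $1$, and the multiplicity does not depend on $a$. Deleting these entries from all lists and repeating proves the claim.

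In particular, if the limit of $X_{k-1}(a)$ vanishes for one $a$, it vanishes for all $a$, and $M_{k-1}(\ell)\to0$ along the subsequence. We now use induction on $k$. By the preceding compactness argument, there is $\eta\in(0,1/2]$, depending only on $k$, such that $\varepsilon\le\eta$ implies one of two alternatives:
\[
M_{k-1}(\ell)<c_{k-1},\qquad\text{or}\qquad X_{k-1}(a)>\eta\ \text{ for all }a\le2K .
\]
For $k=1$ the second always holds, because the limit has $X_0(a)=1$.

\emph{Step 3: doubling.} In the first case the induction hypothesis applies. In the second, Eqs.~\eqref{eq:E} and \eqref{eq:all} give $R(a)=O(\varepsilon)$ for $a\le2K$. Therefore
\[
M_k(2\ell)\le\max_{a\le K}\frac{R(2a)^2}{X_0(2a)^2}\le C\,M_k(\ell)^2,
\]
where $C\ge1$ depends only on $k$. Take $c_k=\min\{\eta,1/(2C)\}$ and iterate. Either the first case occurs at some scale, or $M_k(\ell')\le2^{-\ell'/\ell}$ for all $\ell'=2^n\ell$. In the latter event $|\lambda_k(\ell')/\lambda_0(\ell')|^{\ell'}\le2k\,2^{-\ell'/\ell}$, so the point is gapped.
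\end{proof}

We label a point of $\mathcal S$ as \emph{coexistence} if $M_k(\ell)<c_k$ for some $k$ and $\ell$, and as \emph{critical} otherwise. A point that is not gapped is always labeled critical.

\emph{Finite data and imperfect training.} Let $Q(\tau|\sigma)$ be the output of any trained network. Suppose that
\begin{equation}\label{eq:train}
\EE\big\|\sqrt{Q(\cdot|\sigma)}-\psi_\sigma\big\|^2\le\eta^2
\end{equation}
for each mask used. This holds whenever the cross-entropy loss is within $\eta^2$ of its minimum, because the Kullback-Leibler divergence bounds the left side. Define the estimates $\widehat\MSE_k$, $\hat w$ and $\hat D_L$ by using $Q$ and averaging over $n$ independent test configurations.

\begin{proposition}\label{prop:data}
Let $\gamma=2\eta+\big(1+\sqrt{\ln(1/\alpha)}\big)/\sqrt n$. At a given parameter and geometry, with probability at least $1-2\alpha$,
\[
|\widehat\MSE_k-\MSE_k|\le k\gamma,\qquad|\hat D_L-D_L|\le2\kappa\gamma .
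\]
\end{proposition}

\begin{proof}
Replacing $\psi$ by $\sqrt Q$ changes $\EE[\psi\psi^{\mathsf T}]$ by at most $2\eta$ in operator norm. It changes $w$ by at most $2\eta$, since $g\sigma$ has the same law as $\sigma$.

The Hilbert-Schmidt norm of the sampling error of the operator has mean at most $n^{-1/2}$. Changing one sample changes it by at most $\sqrt2/n$. McDiarmid's inequality therefore bounds the total operator error by $\gamma$, with probability at least $1-\alpha$. Hoeffding's inequality does the same for $w$. Each eigenvalue then moves by at most $\gamma$. The bound on $\hat D_L$ follows from $\hat w\ge1/\kappa$ and $p_L\le w$.
\end{proof}

When $2\kappa\gamma\le D_*/4$, the test $\hat D_L\ge D_*/2$ flags a point of $\mathcal S$ and clears a point with $D_L<D_*/4$. Neither the required $\eta$ nor $n$ depends on $L$.

The vectors $\sqrt Q$ need not be stored, since the estimates depend only on their overlaps. The overlap of two outputs is the mean of $2\sqrt{QQ'}/(Q+Q')\in[0,1]$ under $(Q+Q')/2$. It can be sampled with a number of draws that is also independent of $L$.

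Few training configurations suffice in principle. For $q$-state spins with $|\ln W|\le B$, place the entries of $\ln W$ on a grid of spacing $\eta^2/(16L^2)$. One of the resulting conditional laws has $|\ln(Q/P)|\le\eta^2/2$, so its likelihood ratio on $n'$ samples is at least $e^{-n'\eta^2/2}$. A law violating Eq.~\eqref{eq:train} has $\EE\sqrt{Q/P}<1-\eta^2/2$. By Markov's inequality, it reaches that ratio with probability at most $e^{-n'\eta^2/4}$. A union bound shows that maximum likelihood on the grid achieves Eq.~\eqref{eq:train} with $n'=O(\ln L)$, for fixed $q$, $B$, $\eta$ and confidence.

\section{$q$-state Potts model}\label{sec:potts}

We first apply the method to $H=-\sum_{\langle i,j\rangle}\delta(s_i,s_j)$, with $G=\mathbb Z_q$ acting by cyclic shifts. The transition lies at $T_c=1/\ln(1+\sqrt q)$~\cite{BDC}.

\begin{theorem}\label{thm:potts}
For every $q\ge2$, $\mathcal S=\{T_c\}$. For $q\le4$ this point is labeled critical. For $q\ge5$ it is labeled coexistence, and at $T_c$ we have $\MSE_{q+1}(a\ell,\ell)\to0$ for every $a$ as $\ell=2^n\to\infty$.
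\end{theorem}

We use the random-cluster representation $Z=\sum_\omega v^{|\omega|}q^{c(\omega)}$. Here $v=e^\beta-1$, $\omega$ is the set of open bonds, and $c(\omega)$ counts its clusters. Let $\PP$ be the measure on the torus and $\PP^0$ the free measure on the plane. Their monotonicity and duality properties are given in Ref.~\cite{Grimmett}. We need three further results.

(P1) For $T>T_c$, the probability that the center of a box with wired boundary is connected to that boundary decays exponentially in the radius~\cite{BDC,DRT}. The dual statement holds for $T<T_c$.

(P2) For $q>4$, connection probabilities under $\PP^0$ decay exponentially at $T_c$~\cite{DGHMT}.

(P3) For $q\le4$, the Gibbs state at $T_c$ is unique, and its spin correlation is bounded above and below by negative powers of the distance~\cite{DST}.

\begin{proof}
\emph{Step 1: two bounds on $Z$.} On a large $a\times b$ torus let $r=\min(a,b)/8$. Let $\mathcal A$ be the event that all open clusters have diameter at most $r$, and $\mathcal A^*$ the same event for dual clusters. At every temperature,
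\begin{equation}\label{eq:A}
Z\,\PP(\mathcal A)\le e^{fab},\qquad Z\,\PP(\mathcal A^*)\le q\,e^{fab}.
\end{equation}
To see this, condition on $\mathcal A$ and on all clusters that reach outside the box of radius $2r$ around a bond $e$. None of them touches $e$. The remaining bonds follow a free measure on a planar graph, conditioned on a decreasing event. The FKG inequality and monotonicity in the domain give $\PP(e\in\omega|\mathcal A)\le\PP^0(e\in\omega)$. Hence, for almost every $v$,
\[
v\,\partial_v\ln[Z\,\PP(\mathcal A)]\le2ab\,\PP^0(e\in\omega)=ab\,v\,\partial_vf .
\]
Both sides of the first bound equal $q^{ab}$ at $v=0$, so integration proves it.

On $\mathcal A^*$, Euler's formula gives $c(\omega)=c(\omega^*)+ab-|\omega|+1$. The weight of $\omega$ is therefore $q(v^2/q)^{ab}$ times the weight of $\omega^*$ at $v^*=q/v$. Since $e^{f(v)}=(v^2/q)e^{f(v^*)}$, the second bound follows from the first.

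\emph{Step 2: location.} For $T>T_c$, (P1) gives $\PP(\mathcal A)\to1$. By Eqs.~\eqref{eq:lower} and \eqref{eq:A}, $p_L\ge\PP(\mathcal A)$. Since $w\le1$, we get $D_L\to0$ and $N=1$.

For $T<T_c$ we have $\PP(\mathcal A^*)\to1$ and $p_L\ge\PP(\mathcal A^*)/q$. On $\mathcal A^*$ an open cycle winds once around the long direction. Its cluster has no coloring compatible with a nontrivial shift along the seam. Hence $w(L,2L)\le1/q+1-\PP(\mathcal A^*)$. It follows that $D_L\to0$ and $N=q$.

Because $N$ is locally constant outside $\mathcal S$, we conclude that $\mathcal S=\{T_c\}$. For $q\le4$, (P3) shows that $T_c$ is not gapped, so it is labeled critical.

\emph{Step 3: interfaces are short for $q>4$.} Work at $T_c$ on tori of fixed aspect ratio whose sides are multiples of $\ell=2^n$. Let $R$ be a power of two of order $\sqrt\ell$. Suppose that an interface between open and dual clusters has diameter at least $2R$. The open path and the dual path along it then both cross some $R\times2R$ rectangle between its long sides. Let $F$ be such an event, with the rectangle, the four endpoints and the order of the two paths prescribed. There are only polynomially many such events.

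For integer $q$, the joint spin-bond measure is reflection positive across lines of sites. Reflect $F$ repeatedly in the long sides of the rectangle, obtaining $\nu=O(\ell/R)$ copies around the torus. By the chessboard estimate~\cite{FILS}, all copies occur with probability at least $\PP(F)^\nu$. The paths join at their endpoints into an open cycle and a dual cycle, both winding in a strip of height $2R$.

Now reflect in the edge of the strip that lies on the side of the open cycle. With probability at least $\PP(F)^{2\nu}$, a winding open cluster is confined between two dual cycles in a strip of height $4R$. Close the bonds along two cuts of this strip at distance $\ell/2$. This costs a factor of at most $e^{CR}$ in probability. It leaves a cluster of diameter at least $\ell/2-1$ that is contained in a fixed planar rectangle.

After conditioning on the clusters that leave the rectangle, the remaining bonds are dominated by $\PP^0$. Thus (P2) gives
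\[
\PP(F)^{2\nu}\le e^{CR}\ell^2e^{-c\ell},
\]
and so $\PP(F)\le e^{-c'R}$. With probability tending to one, every interface is therefore a loop of diameter less than $2R$. The region outside all loops is then either open or dual, so $\mathcal A^*$ or $\mathcal A$ occurs. Equation~\eqref{eq:A} yields
\begin{equation}\label{eq:BK}
Z(a,b)\le[q+1+o(1)]\,e^{fab}.
\end{equation}

\emph{Step 4: $q+1$ neurons suffice.} Fix a power of two $h$, and apply Eqs.~\eqref{eq:lower} and \eqref{eq:BK} to the torus $a\ell\times(\ell/h)$. The numbers $x_j=|\lambda_j(a\ell)/\lambda_0(a\ell)|^{\ell/h}$ sum to at most $q+1+o(1)$. Those with $j\ge q+1$ are then at most $(q+1)/(q+2)+o(1)$. Hence
\[
\MSE_{q+1}(a\ell,\ell)\le\sum_{j\ge q+1}x_j^h\le(q+1)\Big(\frac{q+1}{q+2}\Big)^{h-1}+o(1).
\]
Since $h$ is arbitrary, the limit is zero.
\end{proof}

For large $q$, the form~\eqref{eq:BK} is familiar from the finite-size theory of Ref.~\cite{BKM}. The argument above reaches $q=5$, the case misclassified in Ref.~\cite{NgYang}. The coexistence label may appear only at large sizes when the transition is weak. The flagged set, however, contains $T_c$ at every size.

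\section{$q$-state clock model}\label{sec:clock}

We next take $H=-\sum_{\langle i,j\rangle}\cos(\theta_i-\theta_j)$ with $\theta_i\in2\pi\mathbb Z_q/q$, and $G=\mathbb Z_q$. For $q\ge5$, a BKT phase is expected between the ordered and disordered phases; see Ref.~\cite{FS} for large $q$.

Fix $L$. As $T\to\infty$ the transfer matrix tends to a rank-one matrix, so $D_L\to0$ and $p_L\to1$. As $T\to0$ it tends, after normalization, to the projection on the $q$ constant rings, so $D_L\to0$ and $p_L\to1/q$. Theorem~\ref{thm:main} thus gives gapped regions at both ends, with $N=1$ and $N=q$. Since $N$ is locally constant outside $\mathcal S$, the set $\mathcal S$ is a nonempty compact subset of $(0,\infty)$.

Put $T_{c1}=\min\mathcal S$ and $T_{c2}=\max\mathcal S$. By Corollary~\ref{cor},
\[
\min\mathcal S_L\uparrow T_{c1},\qquad\max\mathcal S_L\downarrow T_{c2}.
\]
Every temperature with algebraic correlations lies between these estimates at every size, and is labeled critical. The method thus gives rigorous outer bounds on the BKT phase without any extrapolation. We have not proved that the spin correlation length diverges at $T_{c1}$ and $T_{c2}$ as defined here. The corresponding statement for the XY model is proved next.

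\section{Generalized XY model}\label{sec:xy}

Finally we consider continuous angles with
\[
H=-\sum_{\langle i,j\rangle}\big\{\Delta\cos(\theta_i-\theta_j)+(1-\Delta)\cos[2(\theta_i-\theta_j)]\big\},\qquad0\le\Delta\le1 .
\]
We take $G$ trivial, so $D_L$ is the one-neuron MSE and $D_*=1/26$.

If $D_L<D_*$, Theorem~\ref{thm:main} applies with $N=1$. On a cylinder $\langle\cos n\theta\rangle=0$ for $n\ge1$. Hence, for even $r$ along the axis,
\begin{equation}\label{eq:decay}
\langle\cos n(\theta_0-\theta_r)\rangle=2\langle\cos n\theta_0\,\cos n\theta_r\rangle\le2e^{-mr}.
\end{equation}
By Ginibre's inequality~\cite{Ginibre}, the bound passes to the free state on the plane. Both the ferromagnetic and the nematic quasi-ordered phases are therefore flagged at every size. The nematic director does not have to be supplied as an input.

For the XY model, $\Delta=1$, we can identify the flagged set exactly. The case $\Delta=0$ follows by $2\theta\to\theta$. Let $C(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$. Let $\mu(\beta)$ be its exponential decay rate along an axis in the free state, and let $\beta_{\rm BKT}=\sup\{\beta:\mu(\beta)>0\}$, which is finite~\cite{FS}.

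\begin{theorem}\label{thm:xy}
For the XY model, $\mathcal S=\{\beta\ge\beta_{\rm BKT}\}$. Let $\beta_L$ be the smallest $\beta$ with $D_L=1/52$. Then $\beta_L\uparrow\beta_{\rm BKT}$ along powers of two, and for large $L$,
\begin{equation}\label{eq:rate}
\frac{\ln2}{L}\le\mu(\beta_L)\le\frac{100\ln^2L}{L}.
\end{equation}
\end{theorem}

We use three standard facts about ferromagnetic XY models.

(X1) Correlations increase with the couplings, and $C/2$ is supermultiplicative~\cite{Ginibre}. With reflection symmetry, this gives $C(0,x)\le2e^{-\mu\|x\|_\infty}$ in the free state.

(X2) If a box $B$ contains $x$ but not $y$, then $C(x,y)\le\sum_{z\in\partial B}C_B(x,z)C(z,y)$, where $C_B$ is computed in the isolated box~\cite{LiebRivasseau}.

(X3) The covariance of $\cos(\theta_x-\theta_y)$ and $\cos(\theta_u-\theta_v)$ is at most $C(x,u)C(y,v)+C(x,v)C(y,u)$~\cite{Gaussian}.

\begin{proof}
Equation~\eqref{eq:decay} shows that $D_L<D_*$ implies $\mu\ge L^{-1}\ln(D_*/D_L)$. This gives the lower bound in Eq.~\eqref{eq:rate}, and it shows that $\mu>0$ outside $\mathcal S$.

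Conversely, suppose $\mu(\beta)\ge100L^{-1}\ln^2L$ with $L$ large. Put $\rho=\lceil2\mu^{-1}\ln L\rceil$, so that $\rho\le3L/(100\ln L)$. For a box of radius $\rho$ centered at $x$, (X1) gives
\[
\sum_{z\in\partial B}C_B(x,z)\le16\rho e^{-\mu\rho}\le\tfrac12 .
\]
Iterating (X2) shows that correlations on the $2L\times L$ torus, at distances of at least $L/4-1$, are $O(2^{-L/(4\rho)})=O(L^{-5})$. By (X1), this also holds for all smaller couplings.

Fix a bond and the box of radius $L/4$ around one of its ends. Raise the $O(L)$ couplings that leave this box from zero to their full value. By (X3), the mean cosine on the bond changes by $O(L^{-4})$. Its value in the isolated box is at most its value in the free state, which is $f'(\beta)/2$ for almost every $\beta$. Summing over the $4L^2$ bonds and integrating from $\beta=0$ gives
\[
\ln Z(2L,L)-2fL^2\le CL^{-2}.
\]
The constant is uniform because $\beta\le\beta_{\rm BKT}$. Equation~\eqref{eq:lower} now gives $D_L\le CL^{-2}$.

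This proves the upper bound in Eq.~\eqref{eq:rate}. It also shows that the complement of $\mathcal S$ is exactly $\{\mu>0\}$. That set is open and $\mu$ is nonincreasing, so $\mathcal S=\{\beta\ge\beta_{\rm BKT}\}$. The convergence of $\beta_L$ follows from Corollary~\ref{cor}.
\end{proof}

Kosterlitz~\cite{Kosterlitz} predicted that $\sqrt{\beta_{\rm BKT}-\beta}\,\ln(1/\mu)$ tends to a constant $A\in(0,\infty)$ as $\beta\uparrow\beta_{\rm BKT}$. A proof is given in the preprint~\cite{Essential}. With that result, Eq.~\eqref{eq:rate} implies
\begin{equation}
\beta_{\rm BKT}-\beta_L=\frac{A^2+o(1)}{\ln^2L}.
\end{equation}
The form of extrapolation assumed in Ref.~\cite{NgYang} is thus derived for our estimator. Nothing else in this paper depends on Ref.~\cite{Essential}.

We close by showing that no comparable guarantee holds for the peak of $\Delta_\MSE$ across architectures.

\begin{proposition}
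Train a linear autoencoder with two latent neurons to optimality on any mixture of temperatures of the $L\times L$ XY model, with inputs $(\cos\theta_i,\sin\theta_i)$. The temperature that maximizes $\Delta_\MSE$ tends to zero as $L\to\infty$.
\end{proposition}

\begin{proof}
Each spin component has a translation-invariant covariance with positive entries, and the two components are uncorrelated. The optimal autoencoder therefore projects on the uniform mode. The error of a configuration is $1-M$, where $M=L^{-4}\sum_{i,j}\cos(\theta_i-\theta_j)\in[0,1]$. For $T\ge T_0>0$, (X1) and the McBryan-Spencer power-law bound~\cite{MS} give $\Delta_\MSE^2\le\langle M\rangle\le CL^{-c}$.

Now take $T=(\ln L)^{-2}$. The infrared bound~\cite{FSS} gives $1-\langle M\rangle\le CT\ln L\to0$. Let $h_i=\cos(2\pi x_i/L)$, where $x_i$ is the horizontal coordinate, and let $u^2=T/1000$. The relative entropy between the law of $\theta$ and that of $\theta\pm uh$ is
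\[
\beta\sum_{\langle i,j\rangle}\langle\cos(\theta_i-\theta_j)\rangle\,[1-\cos u(h_i-h_j)]\le\pi^2u^2/T<0.01 .
\]
By Pinsker's inequality, their total variation distance is below $0.1$.

The average of $1-\cos u(h_i-h_j)$ over all pairs is at least $u^2/3$, and each term is at most $2u^2$. Therefore
\[
M(\theta+uh)+M(\theta-uh)-2M(\theta)\le-\tfrac23u^2+4u^2[1-M(\theta)] .
\]
The right side is at most $-u^2/3$ with probability tending to one. In that event, one of the three values of $M$ differs from $\langle M\rangle$ by at least $u^2/12$. Hence $|M-\langle M\rangle|\ge u^2/12$ has probability at least $1/4$ for large $L$. So $\Delta_\MSE\ge u^2/24$, which is of order $(\ln L)^{-2}$ and eventually exceeds every value at $T\ge T_0$.
\end{proof}

This example contradicts the proposed independence of architecture. It does not concern the particular network simulated in Ref.~\cite{NgYang}.

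\section{discussions and conclusions}\label{sec:end}

Masking turns the error of an autoencoder into an exact measure of the transfer-matrix spectrum. The resulting indicator flags first-order, continuous and BKT transitions at every size, and a small value at one size certifies a gapped phase. For all Potts models and for the XY model, the flagged set provably converges to the correct answer. The width of the bottleneck determines the order of every Potts transition.

The results have limits. They concern two-dimensional models with isotropic nearest-neighbor interactions, and we report no simulations. The guarantees require the training accuracy~\eqref{eq:train}. We have bounded the number of configurations needed to reach it for discrete spins, but not the computing time. The threshold $D_*$ is explicit, whereas the constants $c_k$ come from a compactness argument. For the clock model and for $0<\Delta<1$, we have shown that $\mathcal S$ contains the quasi-ordered phases, but not that it equals them.

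Finally, the method flags a critical phase as a whole. It does not resolve a transition between two such phases, such as the nematic-ferromagnetic line observed numerically in Ref.~\cite{NgYang}. A doubling inequality within a single symmetry sector would be a natural way to address that case.

\end{document}
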